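\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathcal L}
\newcommand{\dist}{\mathsf d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fu}{\overline F}
\newcommand{\Fl}{\underline F}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of Zador's theorem on manifolds]{A short proof of Zador's theorem on Riemannian manifolds under covering growth bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

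\begin{abstract}
Zador's theorem gives the asymptotic error made in approximating a measure by $N$ points. Ayd{\i}n and Iacobelli proved it for non-compactly supported measures on complete Riemannian manifolds, by means of a Pierce-type upper bound involving the covering growth of spheres. Their proof of the bound uses random radii, and their proof of the asymptotic formula relies on the compactly supported case.

We give short, self-contained proofs of both theorems. The upper bound comes from a pointwise inequality for an explicit set of points. The asymptotic formula comes from one averaging estimate in $\R^d$, which treats singular and absolutely continuous measures together and yields its own converse by passing to complements. Neither the compact case nor the Euclidean theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}

Let $(X,\dist)$ be a metric space, $\mu$ a finite Borel measure on $X$, and $p\in[1,\infty)$. To quantize $\mu$ is to choose a nonempty finite set $S\subseteq X$ which is close to most of its mass. The error of $S$, and the least error achievable with $N$ points, are
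\[
V_p(\mu;S):=\int_X \dist(x,S)^p\di\mu(x),\qquad
V_{N,p}(\mu):=\inf_{1\le\#S\le N}V_p(\mu;S).
\]
On a $d$-dimensional space one expects $V_{N,p}(\mu)$ to be of order $N^{-p/d}$, provided that $\mu$ decays fast enough to offset the growth of the space. Ayd{\i}n and Iacobelli \cite{AI} made this precise with a purely metric notion of growth. The purpose of this paper is to simplify the proofs of their two main theorems.

\subsection{Historical notes}

The asymptotic theory goes back to Bennett \cite{Ben}, who analyzed scalar quantizers obtained from a uniform grid by a change of variable, called a \emph{compander}. Gersho \cite{Ger} pointed out that smooth companders are in general too rigid to be optimal when $d\ge2$. The asymptotic formula on $\R^d$ is due to Zador \cite{Zad}, Bucklew and Wise \cite{BW}, and Graf and Luschgy \cite{GL}. Its extension to unbounded supports rests on an estimate of Pierce \cite{Pie}. We refer to \cite{GN} for the history and applications.

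\subsection{Asymptotics of quantization on $\R^d$ and Riemannian manifolds}

The standard proof \cite[Thm.~6.2]{GL} passes through a chain of special cases. It treats the uniform measure on a cube, then step densities by optimizing the allocation of points among cubes, then general densities by approximation. Singular measures need a separate argument, and unbounded supports come last. Another approach goes through weak limits of the distribution of the points \cite{BJR,DV}. On manifolds, the compactly supported case is obtained by localizing in charts; see Gruber \cite{Gru}, Kloeckner \cite{Klo} and Iacobelli \cite{Iac}. The first non-compact result on manifolds is in \cite{Iac}, under a condition on the growth of the exponential map which \cite{AI} replaces by covering growth.

More recently, Ayd{\i}n \cite{Ayd} has treated metric measure spaces and rectifiable measures, using additivity properties of quantization coefficients and random quantizers. Di Marco and Iacobelli \cite{DI} have carried the standard scheme over to Carnot groups. Their Pierce-type bound is deterministic: they cover dyadic shells at suitable scales and sum the cardinalities of the covers.

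\subsection{Definitions and main results}

\begin{defin}[\cite{AI}]
For $A\subseteq X$, let $r_N(A)$ be the infimum of those $r>0$ for which at most $N$ open balls of radius $r$ cover $A$. Given $d>0$ and a nondecreasing $f\colon[0,\infty)\to[0,\infty)$, we say that $X$ has \emph{$O(f)$ covering growth of dimension $d$ around $x_0$} if
\[
k\,r_{k^{d-1}}(\partial B_R(x_0))\le f(R)\qquad\text{for all }k\in\N,\ R>0.
\]
\end{defin}

Non-integer values of $N$ in $r_N$ and $V_{N,p}$ are rounded down. We prove the following two statements.

\begin{theorem}[{\cite[Thm.~1.6]{AI}}]\label{thm:ub}
Let $X$ be a geodesic space with $O(f)$ covering growth of dimension $d$ around $x_0$, and let $p\in[1,\infty)$, $\delta>0$. There is $C=C(p,\delta)$ such that every finite Borel measure $\mu$ on $X$ satisfies
\[
k^pV_{k^d+1,p}(\mu)\le C\int_X\bigl(1+\dist(x,x_0)^{p+\delta}+f(\dist(x,x_0))^p\bigr)\di\mu(x)
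\]
for all $k\in\N$. The right-hand side also bounds $\limsup_{N\to\infty}N^{p/d}V_{N,p}(\mu)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.7]{AI}}]\label{thm:asym}
Let $M$ be a complete connected Riemannian manifold of dimension $d$, with $O(f)$ covering growth of dimension $d$ around $x_0$, and let $p\in[1,\infty)$. Let $\mu$ be a finite Borel measure on $M$ with absolutely continuous part $\rho\,\vol$. If
\[
\int_M\bigl(\dist(x,x_0)^{p+\delta}+f(\dist(x,x_0))^p\bigr)\di\mu(x)<\infty
\]
for some $\delta>0$, then
\[
\lim_{N\to\infty}N^{p/d}V_{N,p}(\mu)=Q_p([0,1]^d)\left(\int_M\rho^{\frac d{d+p}}\di\vol\right)^{\frac{d+p}d}<\infty .
\]
Here $Q_p([0,1]^d)\in(0,\infty)$ is the same limit for Lebesgue measure on the unit cube of $\R^d$.
\end{theorem}

For Theorem \ref{thm:ub} we place points on concentric spheres, as in \cite{Iac,AI}. In \cite{AI} the radii are sampled from a Pareto law, and the expected radial error is estimated in a separate lemma and combined with estimates on annuli. We take the \emph{quantiles} of the same law, in the spirit of Bennett. The radial estimate then takes one line. As in \cite{DI}, the set obtained does not depend on $\mu$ and the error bound holds at every point.

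Theorem \ref{thm:ub} is what \cite{AI} needs in order to reduce Theorem \ref{thm:asym} to the compactly supported case, which is quoted there. We prove Theorem \ref{thm:asym} directly, replacing the chain of special cases by three observations.
\begin{enumerate}
\item A randomly shifted periodic quantizer has the same mean error at every point. This gives an upper bound, with the sharp constant, for \emph{every} measure on a compact subset of $\R^d$.
\item The upper bound for the complement of a set in a cube is a lower bound for the set itself.
\item A compander need not be continuous. Cutting $\mu$ into compact pieces and dilating each piece separately compares it with Lebesgue measure on a set of volume about $\int\rho^{d/(d+p)}$.
\end{enumerate}
There is no approximation by step densities on cubes, no separate theorem for singular measures, no allocation lemma, and no weak limit of quantizers. The facts used without proof are Tonelli's theorem, the Lebesgue decomposition, inner regularity, and the basic properties of normal coordinates.

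The individual devices have precedents. The random shift is the \emph{dithering} of information theory \cite{Ziv}. Comparison with the complement in a cube is familiar from other subadditive problems, such as Riesz energies \cite{HS}. The cost $F_t$ below is a variant of the Lagrangian cost of \cite{GLL}. Its subadditivity corresponds to that of quantization coefficients, which controls the tails in \cite{GL,AI} and is developed further in \cite{Ayd}. The auxiliary finite set in Lemma \ref{lem:transfer} is the usual localization device of \cite{GL,DV}. Our contribution is the shorter route that these devices allow when combined.

\subsection{Organization}

Section \ref{sect:prel} contains three lemmas needed for Theorem \ref{thm:asym}. Theorem \ref{thm:ub} is proved in Section \ref{sect:ub}, which can be read on its own, and Theorem \ref{thm:asym} in Section \ref{sect:asym}. We do not revisit the estimates of $f$ for particular manifolds in \cite[Sect.~4]{AI}.

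\section{Preliminaries}\label{sect:prel}

All measures are finite Borel measures, apart from the volume and Lebesgue measures. Set $\theta:=d/(d+p)$. Since $p\theta=d(1-\theta)$, for all $a,b\ge0$ we have
\begin{equation}\label{eq:mean}
\inf_{s>0}\max\{s^{-d}a,\,s^pb\}=a^{1-\theta}b^\theta .
\end{equation}
Indeed, the right-hand side is a weighted geometric mean of the two entries. It is attained when they are equal, and approached as $s\to0$ or $s\to\infty$ when $ab=0$.

\subsection{The quantization cost at a given scale}

\begin{defin}
For a measure $\nu$ on a metric space $X$ and $t>0$, let
\[
F_t(\nu):=\inf_S\max\bigl\{t^{-d}\,\#S,\ t^pV_p(\nu;S)\bigr\},
\]
where $S$ ranges over the nonempty finite subsets of $X$. We write $\Fu(\nu)$ and $\Fl(\nu)$ for the upper and lower limits of $F_t(\nu)$ as $t\to\infty$.
\end{defin}

\begin{lemma}\label{lem:F}
The cost $F_t$ is nondecreasing in the measure and has the following properties.
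\begin{enumerate}
\item[(i)] $\Fu(\nu+\nu')\le\Fu(\nu)+\Fu(\nu')$ and $\Fl(\nu+\nu')\le\Fl(\nu)+\Fu(\nu')$.
\item[(ii)] Let $a,b<\infty$. If there are sets $S_h$, $h>0$, with $\limsup_{h\to0}h^d\,\#S_h\le a$ and $V_p(\nu;S_h)\le h^pb$, then $\Fu(\nu)\le a^{1-\theta}b^\theta$.
\item[(iii)] If $F_t(\nu)\to a<\infty$, then $N^{p/d}V_{N,p}(\nu)\to a^{1/\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. Taking the union of two competitors shows that $F_t(\nu+\nu')\le F_t(\nu)+F_t(\nu')$, which gives (i). For (ii), test $F_t$ with $S_{s/t}$ and apply \eqref{eq:mean}.

For (iii), fix $b>0$ and put $t=(N/b)^{1/d}$. The maximum in the definition of $F_t$ is at most $b$ exactly when $\#S\le N$ and $N^{p/d}V_p(\nu;S)\le b^{1/\theta}$. For large $N$, such an $S$ exists if $b>a$ and does not exist if $b<a$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $K_1,\dots,K_m\subseteq X$ be nonempty compact sets with pairwise disjoint open neighborhoods $U_j$. Let $\psi_j\colon U_j\to Y$ be $L_j$-Lipschitz maps into a metric space $Y$, and let $\nu_j$ be measures concentrated on $K_j$. Then, as $t\to\infty$,
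\[
F_t\Bigl(\sum_j(\psi_j)_\#\nu_j\Bigr)\le F_t\Bigl(\sum_jL_j^p\,\nu_j\Bigr)+O(t^{-d}).
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that each $U_j$ contains the $\eta$-neighborhood of $K_j$, and a finite set $G$ with $\dist(\cdot,G)<\eta$ on $\bigcup_jK_j$. Given a finite $S\subseteq X$, put $S':=\bigcup_j\psi_j((S\cup G)\cap U_j)$, so that $\#S'\le\#S+\#G$. If $x\in K_j$, a point of $S\cup G$ nearest to $x$ lies in $U_j$. Hence $\dist(\psi_j(x),S')\le L_j\dist(x,S)$. Integrating the $p$th powers gives the claim, with error term $t^{-d}\,\#G$.
\end{proof}

\subsection{Compact subsets of $\R^d$}

Let $d\in\N$. We write $|A|$ for the Lebesgue measure of $A\subseteq\R^d$ and $\Leb_A$ for Lebesgue measure restricted to $A$. Define
\[
Q:=\inf_P\,(\#P)^{p/d}\,V_p(\Leb_{[0,1]^d};P),\qquad c:=Q^\theta,
\]
where $P$ ranges over the nonempty finite subsets of $\R^d$. Clearly $Q<\infty$. The cubes of side $(2\,\#P)^{-1/d}$ centered at the points of $P$ miss at least half of the unit cube, so $Q\ge2^{-1-p-p/d}>0$.

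\begin{lemma}\label{lem:eucl}
Let $A\subseteq\R^d$ be nonempty and compact. Then
\begin{enumerate}
\item[(i)] $\Fu(\nu)\le c\,|A|^{1-\theta}\nu(A)^\theta$ for every measure $\nu$ concentrated on $A$;
\item[(ii)] $\Fl(\Leb_A)\ge c\,|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $P$ and put $D:=V_p(\Leb_{[0,1]^d};P)$. For $h>0$ and $u\in[0,1)^d$, the cubes $h(z+u+[0,1)^d)$, $z\in\Z^d$, tile $\R^d$. Let $S_{h,u}$ be the union of the sets $h(z+u+P)$ over those $z$ whose cube meets $A$. These cubes lie within distance $h\sqrt d$ of the compact set $A$, so
\[
h^d\,\#S_{h,u}\le\#P\cdot\bigl|\{x:\dist(x,A)\le h\sqrt d\}\bigr|\xrightarrow[h\to0]{}\#P\cdot|A| .
\]
For $x\in A$ we have $\dist(x,S_{h,u})\le h\,\dist(y,P)$, where $y\in[0,1)^d$ is the fractional part of $x/h-u$. If $u$ is uniformly distributed on $[0,1)^d$, then so is $y$, and the mean of $\dist(y,P)^p$ equals $D$ for every $x$. By Tonelli's theorem, some $u=u(h)$ therefore satisfies $V_p(\nu;S_{h,u})\le h^pD\,\nu(A)$. Lemma \ref{lem:F}(ii) gives
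\[
\Fu(\nu)\le\bigl((\#P)^{p/d}D\bigr)^\theta\,|A|^{1-\theta}\nu(A)^\theta ,
\]
and we take the infimum over $P$.

(ii) Let $T$ be a closed cube containing $A$ in its interior. By scaling, every $S$ satisfies $(\#S)^{p/d}V_p(\Leb_T;S)\ge Q|T|^{1/\theta}$. Hence $F_t(\Leb_T)\ge c|T|$ for all $t$, by \eqref{eq:mean}. Take a nonempty compact $B\subseteq T\setminus A$ and put $E:=T\setminus(A\cup B)$. Apply Lemma \ref{lem:F}(i), and then part (i) on the compact sets $B$ and $T$:
\[
c|T|\le\Fl(\Leb_A)+\Fu(\Leb_B)+\Fu(\Leb_E)\le\Fl(\Leb_A)+c|B|+c|T|^{1-\theta}|E|^\theta .
\]
Now let $|B|\to|T|-|A|$, so that $|E|\to0$.
\end{proof}

In particular $F_t(\Leb_{[0,1]^d})\to c$. By Lemma \ref{lem:F}(iii), the limit defining $Q_p([0,1]^d)$ exists and equals $Q$.

\section{Proof of main results}

\subsection{Proof of the upper bound}\label{sect:ub}

\begin{prop}\label{prop:net}
Let $X$ be as in Theorem \ref{thm:ub}, and let $g\colon[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty\di s/g(s)=1$. Put
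\[
w(x):=1+f(\dist(x,x_0))+g(\dist(x,x_0)).
\]
For each $k\in\N$ there is a set $G_k\subseteq X$ of at most $k^d+1$ points such that
\[
\dist(x,G_k)\le w(x)/k\qquad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
Choose $0=R_0<R_1<\dots<R_k=\infty$ so that $1/g$ has integral $1/k$ over each interval $[R_i,R_{i+1})$. For $0<i<k$, cover $\partial B_{R_i}(x_0)$ by at most $k^{d-1}$ balls of radius $(1+f(R_i))/k$. Let $G_k$ consist of their centers and $x_0$.

Given $x$, put $R:=\dist(x,x_0)$ and take $i$ with $R_i\le R<R_{i+1}$. Since $g$ is nondecreasing,
\[
\frac{R-R_i}{g(R)}\le\int_{R_i}^R\frac{\di s}{g(s)}\le\frac1k .
\]
Let $z$ be the point at distance $R_i$ from $x_0$ on a minimizing geodesic from $x_0$ to $x$. Then $z=x_0$ if $i=0$, and $z\in\partial B_{R_i}(x_0)$ otherwise. In both cases
\[
\dist(x,G_k)\le(R-R_i)+\dist(z,G_k)\le\frac{g(R)+1+f(R_i)}k\le\frac{w(x)}k.\qedhere
\]
\end{proof}

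\begin{proof}[Proof of Theorem \ref{thm:ub}]
Take $g(R):=\frac p\delta(1+R)^{1+\delta/p}$. Proposition \ref{prop:net} gives $k^pV_{k^d+1,p}(\mu)\le\int w^p\di\mu$, and
\[
w(x)^p\le C(p,\delta)\bigl(1+\dist(x,x_0)^{p+\delta}+f(\dist(x,x_0))^p\bigr).
\]
For the last assertion take $k=\lfloor(N-1)^{1/d}\rfloor$, so that $k^d+1\le N$ and $N/k^d\to1$.
\end{proof}

\subsection{Proof of the asymptotic formula}\label{sect:asym}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Keep the above choice of $g$, so that $\int w^p\di\mu<\infty$. Lemma \ref{lem:F}(ii) with $S_h=G_{\lceil1/h\rceil}$ gives
\begin{equation}\label{eq:tail}
\Fu(\mu|_E)\le\Bigl(\int_Ew^p\di\mu\Bigr)^\theta<\infty\qquad\text{for every Borel set }E\subseteq M.
\end{equation}
Put $I:=\int_M\rho^\theta\di\vol$. We will show that, for every $\lambda>1$,
\begin{equation}\label{eq:goal}
c\lambda^{-2d-1}I\le\Fl(\mu)\le\Fu(\mu)\le c\lambda^{2d+1}I .
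\end{equation}
By \eqref{eq:tail} and \eqref{eq:goal}, $I$ is finite and $F_t(\mu)\to cI$. The theorem then follows from Lemma \ref{lem:F}(iii).

\smallskip
\emph{Decomposition.} Using normal coordinates on small balls, cover $M$ by countably many charts which are $\lambda$-bi-Lipschitz and change volumes by a factor between $\lambda^{-d}$ and $\lambda^d$. Let $Z$ be a Borel set of volume zero carrying the singular part of $\mu$. Then $\mu$ is concentrated on the disjoint union of $Z$ and the sets $\{\lambda^i\le\rho<\lambda^{i+1}\}\setminus Z$, $i\in\Z$. Split each of these into countably many Borel parts, each contained in one chart. By inner regularity, each part is a countable disjoint union of compact sets, up to a $\mu$-null set.

We obtain at most countably many disjoint nonempty compact sets $K_1,K_2,\dots$ whose union carries $\mu$. Each $K_j$ lies in the domain of one of the charts, say $\varphi_j\colon U_j\to\R^d$, and either $\vol(K_j)=0$ or
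\begin{equation}\label{eq:level}
\mu|_{K_j}=\rho\,\vol|_{K_j}\quad\text{and}\quad a_j\le\rho\le\lambda a_j\ \text{ on }K_j,\quad\text{for some }a_j>0.
\end{equation}
Put $I_j:=\int_{K_j}\rho^\theta\di\vol$. Then $\sum_jI_j=I$, and in both cases
\[
\vol(K_j)^{1-\theta}\mu(K_j)^\theta\le\lambda I_j .
\]

\smallskip
\emph{Upper bound.} Apply Lemma \ref{lem:transfer} to the single map $\varphi_j^{-1}$ and the measure $(\varphi_j)_\#(\mu|_{K_j})$, and then Lemma \ref{lem:eucl}(i) with $A=\varphi_j(K_j)$. Since $p\theta=d(1-\theta)\le d$, this gives
\[
\Fu(\mu|_{K_j})\le c\,\bigl(\lambda^d\vol(K_j)\bigr)^{1-\theta}\bigl(\lambda^p\mu(K_j)\bigr)^\theta\le c\lambda^{2d+1}I_j .
\]
With $E_m:=M\setminus\bigcup_{j\le m}K_j$, Lemma \ref{lem:F}(i) and \eqref{eq:tail} yield
\[
\Fu(\mu)\le c\lambda^{2d+1}I+\Bigl(\int_{E_m}w^p\di\mu\Bigr)^\theta .
\]
The last term tends to $0$ as $m\to\infty$, by dominated convergence.

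\smallskip
\emph{Lower bound.} Let $J$ be a nonempty finite set of indices with $\vol(K_j)>0$; if there is none, then $I=0$ and there is nothing to prove. Shrink the neighborhoods $U_j$ of $K_j$, $j\in J$, until they are disjoint. Put
\[
L_j:=a_j^{1/(d+p)},\qquad\psi_j:=\lambda^{-1}L_j\,\varphi_j+v_j,
\]
where the vectors $v_j\in\R^d$ are chosen to make the compact sets $A_j:=\psi_j(K_j)$ disjoint. The map $\psi_j$ is $L_j$-Lipschitz and multiplies volumes by a factor between $\lambda^{-2d}L_j^d$ and $L_j^d$. Hence, by \eqref{eq:level}, the measure $\nu_j:=(\psi_j^{-1})_\#\Leb_{A_j}$ and the set $A_j$ satisfy
\[
L_j^p\,\nu_j\le a_j\vol|_{K_j}\le\mu|_{K_j},\qquad
|A_j|\ge\lambda^{-2d}a_j^\theta\,\vol(K_j)\ge\lambda^{-2d-1}I_j .
\]
With $A:=\bigcup_{j\in J}A_j$, Lemmas \ref{lem:transfer} and \ref{lem:eucl}(ii) now give
\[
\Fl(\mu)\ge\Fl\Bigl(\sum_{j\in J}L_j^p\,\nu_j\Bigr)\ge\Fl(\Leb_A)\ge c|A|\ge c\lambda^{-2d-1}\sum_{j\in J}I_j .
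\]
Taking the supremum over $J$ proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The moment condition entered only through $\int w^p\di\mu<\infty$, and any $g$ allowed in Proposition \ref{prop:net} can be used. The choice $g(R)=\frac p\delta(e+R)\log^{1+\delta/p}(e+R)$ shows that both theorems remain true with $\dist(x,x_0)^{p+\delta}$ replaced by
\[
\dist(x,x_0)^p\log^{p+\delta}\bigl(e+\dist(x,x_0)\bigr).
\]
On $\R^d$, tail conditions weaker than a moment of order $p+\delta$ already appear in \cite{DV}.
\end{remark}

\end{document}
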